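# Edge inducibility of long cycles and even paths, and the limits of the local digraph bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every sufficiently large $k$, a graph with $m$ edges has at most $(m/k)^{k/2}$ induced $k$-cycles, and we determine the cases of equality. This confirms, for all but finitely many $k$, a conjecture of Chao, Cohen Antonir, Li and Yu and of Wang, Zhao and Lu. We also improve each side of the local digraph theorem of Chao et al. by an unbounded factor on an infinite family of graphs. This determines the edge inducibility of $P_{2t}$ up to an absolute constant and answers their tightness question in the negative. Finally, we disprove their conjectured value for $P_6$.

## 1. Introduction

Let $I(G,m)$ be the largest number of induced copies of $G$ in a graph with $m$ edges. Chao, Cohen Antonir, Li and Yu [1] defined the *edge inducibility*
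$$\operatorname{eind}(G)=\limsup_{m\to\infty}\frac{|\operatorname{Aut}G|\,I(G,m)}{(2m)^{\alpha^*(G)}},$$
where $\alpha^*$ is the fractional independence number. Wang, Zhao and Lu [2] posed the same problem independently.

### Cycles

Both papers conjecture that $I(C_k,m)=(1+o(1))(m/k)^{k/2}$ for $k\ge5$, the value given by blow-ups of $C_k$ (see [1, Conjecture 1.7]). The best previous upper bounds known to me exceed this value by the following factors.

- For $k=5$, [1] obtained the factor $2$. Xu [3] proved that the sharp factor is $3/(2\sqrt2)>1$, so the conjecture fails for $k=5$.
- For even $k$, [2] obtained the factor $3$ when $k=6$, and $(1+\frac2{k-2})^{k/2-1}$, which tends to $\mathrm e$, when $k\ge8$.
- For odd $k\ge7$, [2] obtained a factor of order $2^{k/2}$.

**Theorem 1.** Let $\Gamma$ be a graph with $m\ge1$ edges and no isolated vertices.

(a) For every $k\ge7$, $\Gamma$ has at most $\mathrm e\,(m/k)^{k/2}$ induced $k$-cycles.

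(b) There is an absolute constant $k_0$ such that, for $k\ge k_0$, $\Gamma$ has at most $(m/k)^{k/2}$ induced $k$-cycles. Equality holds if and only if $\Gamma$ is a blow-up of $C_k$ whose class sizes satisfy $n_in_{i+1}=m/k$ for all $i\in\mathbb Z_k$.

In particular, $\operatorname{eind}(C_k)=(2k)^{1-k/2}$ for all $k\ge k_0$.

The constant $k_0$ is effective but very large. The cases $6\le k<k_0$ of the conjecture remain open.

### The local digraph theorem

We describe local digraphs by what [1] calls their graphifications. A *local digraph* of order $t$ is a graph whose vertices are partitioned into $t$ pairs, with no edge inside a pair. Isomorphisms and induced substructures respect the pairs. (Parallel edges are allowed in [1]. Merging them destroys none of the copies we count.) A local digraph is *acyclic* if no closed walk alternates between edges and pairs.

Let $\operatorname{ind}(D)$ be the limiting maximum density of induced copies of $D$ in large local digraphs. Let $\operatorname{aind}(D)$ be the same quantity for acyclic hosts.

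Suppose $G$ has a perfect matching of size $t$ that is its only fractional perfect matching. Turning the matching edges into pairs gives a local digraph $D(G)$. Put
$$\lambda(G)=\frac{2^t\,t!}{|\operatorname{Aut}G|}\operatorname{eind}(G)=\limsup_{m\to\infty}\frac{t!\,I(G,m)}{m^t}.$$
The main general result of [1], Theorem 4.12, is
$$\operatorname{aind}(D(G))\le\lambda(G)\le\operatorname{ind}(D(G)).\tag{1}$$
Question 6.2 of [1] asks whether the first inequality is always an equality. For the path on $2t$ vertices, the bounds in [1, 2] are
$$\frac{t!}{t^t-t}\le\lambda(P_{2t})\le\frac{t!}{2(t-1)^{t-1}},$$
which differ by a factor of order $t$.

**Theorem 2.** For $t\ge2$,
$$\lambda(P_{2t})\le\frac{5\,t!}{t(t-1)^{t-1}}\le 5\mathrm e\,\frac{t!}{t^t}.$$
Thus $\lambda(P_{2t})=\Theta(t!/t^t)$. Moreover, $\operatorname{ind}(D(P_{2t}))\ge\frac{t}{5\mathrm e^2}\lambda(P_{2t})$.

**Theorem 3.** For infinitely many $t$ there is a forest $G$ with a perfect matching of size $t$ such that
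$$\lambda(G)\ge\exp(t^{1/300})\operatorname{aind}(D(G)).$$

A perfect matching of a forest is its only fractional perfect matching, as one sees by stripping leaves. So Question 6.2 has a negative answer.

Finally, [1] proved $\operatorname{eind}(P_6)\ge5/372$ and conjectured equality (Conjecture 6.3).

**Proposition 4.** $\operatorname{eind}(P_6)\ge\frac{1655}{122592}>\frac5{372}$.

Exposing a path or cycle one edge at a time, and counting the options through neighbourhoods on the cycle, is the method of [2]. It descends from the vertex arguments in [4, 5]. The main new ingredient for Theorem 1 is the stability argument of §§2.2–2.5.

Logarithms are natural and $\mathbb H$ denotes entropy.

## 2. Cycles

Suppose $\Gamma$ has $N\ge1$ induced $k$-cycles, where $k\ge7$. Put
$$\mu=m/k,\qquad \rho=\log(N/\mu^{k/2}).$$
Let $X=(X_1,\dots,X_k)$ be uniform among the $2kN$ labelled induced cycles. Its law is invariant under rotation and reflection. Write $X_{\le j}=(X_1,\dots,X_j)$, and let $P_j$ be its law. Let $e$ be a uniform edge of $\Gamma$, independent of $X$.

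The plan is as follows. The entropy bound can exceed the conjectured value only because of certain "dirty" edges, which have some proportion $\varepsilon$. If $\rho\ge0$, then the total slack in the entropy steps is $O(\varepsilon)$. A local argument then gives $\varepsilon=O(\varepsilon/\sqrt k)$, which forces $\varepsilon=0$.

### 2.1. Entropy and gaps

A vertex *touches* an edge if it is adjacent to at least one of its ends. For a sequence of vertices $\pi=(x_1,\dots,x_j)$, define:

- $F(\pi)=N(x_j)\setminus\bigcup_{i<j}N(x_i)$ and $d(\pi)=|F(\pi)|$;
- $E(\pi)=\{(y,z):y\in F(\pi),\ z\in F(\pi y)\}$;
- $T(\pi)$, the set of edges touched by $x_j$ and by no earlier $x_i$;
- $\iota(\pi)$, the number of edges inside $F(\pi)$.

The pairs in $E(\pi)$ correspond bijectively to the edges of $T(\pi)$ with exactly one end in $F(\pi)$. Hence $|T(\pi)|=|E(\pi)|+\iota(\pi)$.

For finite measures on a finite set, put $\mathrm D(P\|Q)=\sum\big(P\log\frac PQ-P+Q\big)$. From $\log x\le x-1$ we get
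$$\mathrm D(P\|Q)\ge\sum(\sqrt P-\sqrt Q)^2.\tag{2}$$

Let $h_j=\mathbb H(X_{j+1}\mid X_{\le j})$. By rotation invariance and dropping conditioning, $h_j$ is non-increasing. Define
$$\delta_j=h_j+h_{j+1}-\log\mu,\qquad \tau_j=\mathbb E|T(X_{\le j})|/\mu,\qquad \kappa_j=\tau_j-1-\delta_j.$$
For $2\le j\le k-3$, define a measure $Q_j$ on sequences of length $j+2$ by $Q_j(\pi yz)=P_j(\pi)/\mu$ if $(y,z)\in E(\pi)$, and $0$ otherwise. Since $(X_{j+1},X_{j+2})\in E(X_{\le j})$, expanding the definitions gives
$$\kappa_j=\mathrm D(P_{j+2}\|Q_j)+\mathbb E\,\iota(X_{\le j})/\mu\ \ge0.\tag{3}$$

Say that $e$ *closes* if its ends can be named $y,z$ so that $X_{\le k-2}\,yz$ is a labelled induced cycle. The naming is then unique. With $\tau^*=k\,\mathbb P(e\text{ closes})$, the uniform bound and Jensen's inequality give $\delta_{k-2}\le\log\tau^*$.

Let $\mathcal E$ be the set of even integers in $[2,k-3]$. Let $\omega=1$ for even $k$ and $\omega=\frac12$ for odd $k$, so that $|\mathcal E|+\omega=k/2-1$. Apply the chain rule with $\mathbb H(X_1,X_2)\le\log 2m$. For odd $k$, also use $h_{k-1}\le\frac12(h_{k-2}+h_{k-1})$. This gives
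$$\rho\le\sum_{j\in\mathcal E}\delta_j+\omega\delta_{k-2}\le\sum_{j\in\mathcal E}(\tau_j-1-\kappa_j)+\omega\log\tau^*.\tag{4}$$

Consider the indices $i\in\mathbb Z_k$ for which $X_i$ touches $e$. If there are any, they cut $\mathbb Z_k$ into *gaps*, each running from one such index $p$ to the next one $q$. The lengths of the gaps sum to $k$. By rotation invariance, $\tau_j$ is the expected number of gaps of length at least $j$. Also $\tau^*$ is at most the expected number of gaps of length exactly $k-3$.

Give a gap of length $g$ the cost
$$\frac g2-\left\lfloor\frac{\min(g,k-3)}2\right\rfloor-\omega\mathbf 1_{g=k-3}.$$
Its values are:

| $g$ | even, $\le k-4$ | odd, $\le k-4$ | $k-3$ | $k-2$ | $k-1$ or $k$ |
|---|---|---|---|---|---|
| cost | $0$ | $1/2$ | $-1/2$ | $\ge1/2$ | $\ge1$ |

Let $c=c(X,e)$ be the total cost of the gaps, with $c=k/2$ if $e$ is untouched. Then (4) gives
$$\rho+\sum_{j\in\mathcal E}\kappa_j+\omega(\tau^*-1-\log\tau^*)\le\mathbb E(1-c).\tag{5}$$
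There is at most one gap of length $k-3$, and such a gap is accompanied by one of length $1$ or $3$. So $c\ge0$ and $\rho\le1$. This proves Theorem 1(a).

### 2.2. Dirty edges and skew edges

From now on, $k$ is large and we assume $\rho\ge0$. Implicit constants do not depend on $k$ or $\Gamma$.

A gap from $p$ to $q$ *ends properly* if exactly one end of $e$ is adjacent to $X_q$ and the other end is adjacent to $X_{q+1}$. It *starts properly* if the same holds with $X_p,X_{p-1}$ in place of $X_q,X_{q+1}$.

Call $e$ *clean* if some gap of length at least $20$ both starts and ends properly, and *dirty* otherwise. This is invariant under rotating or reflecting $X$. Put $\varepsilon=\mathbb P(e\text{ is dirty})$.

**Lemma 5.** We have $\rho\le\varepsilon$, $\ \mathbb E(c-1)_+\le\varepsilon$, and $\sum_{j=2}^{k-5}\kappa_j\le5\varepsilon$.

*Proof.* Let $o$ be the number of gaps of odd length in $[3,k-5]$. A clean edge has a gap that is preceded and followed by gaps of length $1$. So its gap lengths are $(k-1,1)$, or they are $(k-3,1,1,1)$, or they include two $1$'s and no $k-3$. In each case $c\ge1+o/2$. As $c\ge0$ always, (5) gives
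$$\rho+\sum_{j\in\mathcal E}\kappa_j+\mathbb E(c-1)_+\le\varepsilon.$$

For odd $j$, the inequality $\delta_j\ge\delta_{j+1}$ gives $\kappa_j\le\kappa_{j+1}+\tau_j-\tau_{j+1}$. Therefore
$$\sum_{j=2}^{k-5}\kappa_j\le2\sum_{j\in\mathcal E}\kappa_j+\mathbb E\,o.$$
Finally, $o\le2(c-1)$ for clean edges, and $o\le2c+1\le2(c-1)_++3$ for dirty edges. ∎

Put $n=k-9$. For a vertex $v$, let $f(v)$ be the least $i\in[k]$ with $v\sim X_i$, or $\infty$ if there is none. Call $v$ *terminal* if $n<f(v)\le k$. The *level* of an edge $yz$ is $\min(f(y),f(z))$. The edge is *skew* if its level is in $[2,n]$ and $|f(y)-f(z)|\ne1$.

The *mass* of an $X$-dependent edge set $S$ is $\mathbb E|S|/\mu=k\,\mathbb P(e\in S)$.

**Lemma 6.**

(i) The skew edges have mass at least $k\varepsilon/10$.

(ii) A skew edge with a terminal end is dirty.

*Proof.* (i) By Lemma 5, $\mathbb P(c>k/1000)=O(\varepsilon/k)$. Fix $(X,e)$ with $e$ dirty and $c\le k/1000$. There are at most $2c+1\le k/400$ gaps of length $1$. A gap that is proper at both ends has length at most $19$ and is followed by a gap of length $1$. So the gaps of length at least $2$ that are improper at some end have total length at least $k/2$.

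Suppose a gap of length $g\ge2$ ends improperly at $q$. Rotate $X$ so that $q$ receives an index in $[2,\min(g,n)]$. Then that index is the level of $e$, and $e$ is skew. This gives at least $g/2$ rotations, and different gaps give different rotations. For gaps that start improperly, reflect first.

Thus $e$ is skew for at least $k/4$ of the $2k$ relabellings of $X$. The skew mass is therefore at least $k(\varepsilon-O(\varepsilon/k))/8$.

(ii) Suppose $yz$ is clean, has level in $[2,n]$, and $z$ is terminal. Take a gap from $p$ to $q$ that witnesses cleanness. Then $z$ is adjacent to $X_q$ or $X_{q+1}$, and to $X_p$ or $X_{p-1}$.

All neighbours of $z$ on $X$ have indices in $[k-8,k]$. So we may take $q\in[k-9,k]$ and, as the gap has length at least $20$, $p\in[-8,1]$. No index in $[2,q-1]$ touches the edge, so its level is $q$. The gap ends properly, so the edge is not skew. ∎

It remains to show that the skew mass is $O(\sqrt k\,\varepsilon)$.

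### 2.3. Most extensions are good

We use the following consequences of (2). For every set $S$,
$$P(S)\le1.1\,Q(S)+O(\mathrm D(P\|Q)),\qquad Q(S)\le1.1\,P(S)+O(\mathrm D(P\|Q)).\tag{6}$$
For fixed $\xi>0$,
$$P\big(|\log(P/Q)|>\xi\big)=O_\xi(\mathrm D(P\|Q)).\tag{7}$$
By the log-sum inequality, passing to marginals does not increase $\mathrm D$.

Let $U_j$ be the law of $X_{\le j}$ followed by a uniform vertex of $F(X_{\le j})$. Under $Q_{j-1}$, the last vertex is conditionally uniform on that set. The chain rule for $\mathrm D$ and (3) give
$$\mathrm D(P_{j+1}\|U_j)\le\kappa_{j-1}\qquad(3\le j\le k-2).\tag{8}$$

Fix a sufficiently small absolute constant $\eta>0$. Write $\pi^-$ for $\pi$ without its last vertex.

- A sequence $\pi$ is *$0$-regular* if $|d(\pi^-)d(\pi)/\mu-1|\le\eta$.
- For $r\ge1$, it is *$r$-regular* if it is $0$-regular and $\pi w$ is $(r-1)$-regular for all but at most $\eta d(\pi)$ vertices $w\in F(\pi)$.

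Let $\pi$ have length $j\in[2,n]$, let $(y,z)\in E(\pi)$, and put $a=d(\pi yz)$. Call $\pi yz$ *good* if:

- **(G1)** $\pi yz$ is $3$-regular;
- **(G2)** $|T(\pi y)|\le(1+\eta)\mu$;
- **(G3)** $|N(z)\cap F(\pi y)|\le\eta a$;
- **(G4)** if $j\ge3$ then $d(\pi)\le(1+3\eta)a$, and if $j=2$ then $z$ touches at most $\sqrt k\,\mu$ edges.

**Lemma 7.** $\sum_{j=2}^nQ_j(\text{not good})=O(\varepsilon)$.

*Proof.* By (3), (6) and Lemma 5, it suffices to show that $\sum_{j=2}^n\mathbb P(X_{\le j+2}\text{ is not good})=O(\varepsilon)$.

*(G1).* We claim that for $0\le r\le3$ and $4\le i\le k-4-r$,
$$\mathbb P(X_{\le i}\text{ is not }r\text{-regular})=O(\kappa_{i-2}+\dots+\kappa_{i+r-1}).\tag{9}$$
Write $p_i=P_i(X_{\le i})/P_{i-1}(X_{\le i-1})$ and $d_i=d(X_{\le i})$. Apply (7) to $Q_{i-2}$, and to the marginals of $Q_{i-2}$ and $Q_{i-1}$ that omit the last vertex. Outside an event of probability $O(\kappa_{i-2}+\kappa_{i-1})$, each of
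$$\mu p_{i-1}p_i,\qquad \mu p_{i-1}/d_{i-1},\qquad \mu p_i/d_i$$
has logarithm at most $\eta/10$ in absolute value. The first divided by the other two is $d_{i-1}d_i/\mu$. This proves (9) for $r=0$.

For $r\geq1$, use (6) and (8) to transfer the bound for $(i+1,r-1)$ from $P_{i+1}$ to $U_i$. Then apply Markov's inequality.

*(G2).* Put $x_i=|E(X_{\le i})|/\mu$. The marginal of $Q_i$ on the first $i$ vertices is $x_iP_i$. So
$$\mathbb E(1-\sqrt{x_i})^2\le\kappa_i,\qquad \mathbb E\,\iota(X_{\le i})\le\mu\kappa_i.\tag{10}$$
Hence (G2) fails with probability $O(\kappa_{j+1})$.

*(G3).* Under $U_{j+1}$, the quantity $|N(z)\cap F(\pi y)|\,d(\pi y)$ has expectation $2\,\mathbb E\,\iota(X_{\le j+1})\le2\mu\kappa_{j+1}$. By Markov's inequality, (6) and (8), it exceeds $\eta\mu/2$ with $P_{j+2}$-probability $O(\kappa_j+\kappa_{j+1})$. Outside this event, (G1) implies (G3).

*(G4).* For $j\ge3$, this holds whenever $X_{\le j+1}$ and $X_{\le j+2}$ are $0$-regular, so (9) applies.

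For $j=2$, rotation invariance shows that the failure probability is $\mathbb P(|T(X_1)|>\sqrt k\,\mu)$. The sets $T(X_{\le i})$ are disjoint, so on this event $\sum_{i=2}^{k-5}(1-x_i)\ge\sqrt k-6$. Since $1-x\le2(1-\sqrt x)$, Cauchy–Schwarz gives $\sum_{i=2}^{k-5}(1-\sqrt{x_i})^2\ge1/5$. By (10) and Lemma 5, the event has probability $O(\varepsilon)$.

Now sum over $j$ and apply Lemma 5. ∎

### 2.4. Two routes into the same vertex

**Lemma 8.** Let $\pi$ be an initial segment of $\pi'$. Suppose that $\sigma=\pi yz$ and $\sigma'=\pi'y'z$ are both good. Then $d(\sigma')/d(\sigma)\notin[0.25,\,0.61]$.

*Proof.* Put $a=d(\sigma)$, $a'=d(\sigma')$ and $\theta=a'/a$. Suppose that $\theta\in[0.25,0.61]$. In this proof, the constants in $O(\eta)$ do not depend on $\eta$.

Let $S=F(\pi y)$. By (G1), $|S|\le(1+\eta)\mu/a$. For every sequence $\mathbf w$, possibly empty,
$$F(\sigma'\mathbf w)\setminus S\subseteq F(\sigma\mathbf w).\tag{11}$$
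Indeed, a vertex of $F(\sigma'\mathbf w)$ has no neighbour in $\pi$, so it is adjacent to $y$ only if it lies in $S$.

We choose $w_1,w_2,w_3$ in turn. Writing $\mathbf w_i=w_1\dots w_i$, we require that $w_i\in F(\sigma\mathbf w_{i-1})\cap F(\sigma'\mathbf w_{i-1})$ and that both $\sigma\mathbf w_i$ and $\sigma'\mathbf w_i$ are $(3-i)$-regular. Once $\mathbf w_i$ is chosen, put
$$B_i=F(\sigma'\mathbf w_i),\qquad \beta_i=|B_i\cap S|/|B_i|.$$
By regularity, up to factors $1+O(\eta)$, the pair $(d(\sigma\mathbf w_i),|B_i|)$ equals $(a,a')$ for even $i$ and $(\mu/a,\mu/a')$ for odd $i$. Together with (11), this has two consequences.

- If $i\le2$ and $\beta_i\le0.9$, then $w_{i+1}$ can be chosen. There are at least $0.1|B_i|$ candidates, and at most $\eta(d(\sigma\mathbf w_i)+|B_i|)\le6\eta|B_i|$ of them violate regularity.
- If $i$ is odd, then $\beta_i\ge1-\theta-O(\eta)$.

By (G3), $\beta_0\le4\eta$, so we can choose $w_1$. Next, $\beta_1\le|S|/|B_1|\le\theta+O(\eta)$, so we can choose $w_2$.

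For $i=1,2$, all but $\eta|B_i|$ vertices $v\in B_i$ satisfy $d(\sigma'\mathbf w_iv)\ge(1-\eta)\mu/|B_i|$. So at least $(\beta_i-O(\eta))\mu$ edges of $T(\sigma'\mathbf w_i)$ have an end in $S$. These two edge sets are disjoint, and both lie in $T(\pi y)$. By (G2), $\beta_1+\beta_2\le1+O(\eta)$. Hence $\beta_2\le\theta+O(\eta)$, and we can choose $w_3$.

The sets $B_1$ and $B_3$ are disjoint, so the bound on $|S|$ gives $\beta_1+\beta_3\le\theta+O(\eta)$. Therefore $2(1-\theta)\le\theta+O(\eta)$. This is false for $\theta\le0.61$ and small $\eta$. ∎

### 2.5. Counting skew edges

Given $X$, call an edge $yz$ *good* if $j=f(y)<f(z)$, $j\in[2,n]$, and $X_{\le j}yz$ is good. We say that it *leaves* $y$ and *enters* $z$.

Call an edge *exceptional* if at least one of the following holds:

1. its level is in $[2,n]$ and it is not good;
2. its level is $\infty$;
3. it is dirty and has a terminal end.

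**The exceptional edges have mass $O(\varepsilon)$.** For type 1, use Lemma 7 and (10). For type 2, use $c=k/2$ and Lemma 5. For type 3, note that a given vertex is terminal for at most $9$ of the $k$ rotations of $X$, so the mass is at most $18\varepsilon$.

Call a vertex $z$ *delayed* if some good edge of level at most $f(z)-2$ enters it. Let $Z$ be the set of delayed vertices that are not terminal.

For $z\in Z$, let $j(z)$ be the least level of a good edge entering $z$. A good edge entering $z$ is *early* if its level is $j(z)$, and *late* otherwise. Define:

- $A(z)$, the number of edges at $z$ of level greater than $j(z)$;
- $\ell(z)$, the number of late edges entering $z$;
- $u(z)$, the number of good edges leaving $z$;
- $b(z)$, the number of exceptional edges at $z$.

**Lemma 9.** For every $z\in Z$ we have $0.6A\le u+21b$ and $\ell\le\frac23u+34b$. Moreover, at most $3\sqrt k\,A$ early edges enter $z$.

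*Proof.* First,
$$A\le\ell+u+b.\tag{12}$$
This is clear for edges of level at most $n$. An edge at $z$ of larger level can exist only if $f(z)=\infty$. Such an edge is dirty, since both ends of a clean edge have neighbours on $X$. So it is exceptional of type 2 or 3.

Let $A_i$ be the number of edges at $z$ of level greater than $i$. If a good edge $yz$ of level $i$ enters $z$, then (G3) gives
$$d(X_{\le i}yz)\le A_i\le(1+\eta)\,d(X_{\le i}yz).\tag{13}$$
Put $j=j(z)$, fix an early edge $yz$, and let $a=d(X_{\le j}yz)$.

Suppose that $b<0.05A$ and $\ell>0.4A$. Let $j'$ be least such that more than $0.4A$ late edges entering $z$ have level at most $j'$. Take a late edge $y'z$ of level $j'$, and put $a'=d(X_{\le j'}y'z)$. By (13),
$$a'\le A_{j'}<0.6A\le0.61a.$$

Since $j'<f(z)$, every edge at $z$ with level strictly between $j$ and $j'$ is late or exceptional. So there are at most $0.45A$ of them. As $j'\ge3$, (G4) shows that at most $d(X_{\le j'})\le(1+3\eta)a'$ edges at $z$ have level $j'$. With (13), this gives $A\le0.45A+(2+4\eta)a'$. Hence $a'\ge A/4\ge a/4$, contradicting Lemma 8.

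Since $\ell\le A$, we conclude that $\ell\le0.4A+20b$ in every case. Together with (12), this gives the two stated inequalities.

If $j\ge3$, then (G4) bounds the number of early edges by $(1+3\eta)A$. If $j=2$, then (G1) and (13) give $\deg y\ge(1-\eta)\mu/A$ for every early edge $yz$. Also (G4) gives $\sum_{y\sim z}\deg y\le2\sqrt k\,\mu$. So there are at most $3\sqrt k\,A$ early edges. ∎

Write $\bar u=\mu^{-1}\mathbb E\sum_{z\in Z}u(z)$, and define $\bar\ell,\bar A,\bar b$ in the same way. We know that $\bar b=O(\varepsilon)$.

**Lemma 10.** $\bar u\le1.21\,\bar\ell+O(\varepsilon)$.

*Proof.* For $4\le j\le n$, let $\mathcal D_j$ be the set of sequences $(x_1,\dots,x_j,z)$ such that $x_1\dots x_i\,yz$ is good for some $i\le j-2$ and some vertex $y$.

A good edge $zw$ leaving $z\in Z$ has level $j=f(z)\in[4,n]$. It satisfies $(z,w)\in E(X_{\le j})$ and $X_{\le j}z\in\mathcal D_j$. Applying (6) twice, with (3) and Lemma 5, gives
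$$\bar u\le\sum_{j=4}^nQ_j\{\pi zw:\pi z\in\mathcal D_j\}\le1.1\sum_{j=4}^nP_{j+1}(\mathcal D_j)+O(\varepsilon)\le1.21\sum_{j=4}^nQ_{j-1}(\mathcal D_j)+O(\varepsilon).$$

Now $Q_{j-1}(\mathcal D_j)$ is the mass of the edges $y'z$ with $f(y')=j-1<f(z)$ such that a good edge of level at most $j-2$ enters $z$. For each such edge, $z$ is delayed.

If $z$ is terminal, then $y'z$ is skew because $j-1\le n-1$. It is then exceptional by Lemma 6(ii). Otherwise $z\in Z$, and $y'z$ is late or exceptional. So the last sum is at most $\bar\ell+O(\varepsilon)$. ∎

**Proof of Theorem 1(b).** Lemmas 9 and 10 give $\bar u\le\frac{2.42}3\bar u+O(\varepsilon)$. So $\bar u=O(\varepsilon)$, and then $\bar A=O(\varepsilon)$.

A skew edge that is not exceptional is good, so it enters a delayed vertex. That vertex lies in $Z$ by Lemma 6(ii). By Lemmas 6(i) and 9,
$$k\varepsilon/10\le(3\sqrt k+1)\bar A+O(\varepsilon)=O(\sqrt k\,\varepsilon).$$
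For $k\ge k_0$ this forces $\varepsilon=0$. Lemma 5 then gives $\rho\le0$, which is the required bound.

Now suppose that equality holds, so $\rho=\varepsilon=0$. Then $c\ge1$ always, and (5) forces $\tau^*=1$. An edge closes for at most one rotation of a given cycle, because it has at most one gap of length $k-3$. Hence, for every $X$, every edge closes for exactly one rotation. The edge is clean, so its gap of length $k-3$ is proper at both ends.

Fix $X$. Let $V_i$ be the set of vertices whose neighbours on $X$ are $X_{i-1}$, $X_{i+1}$ and possibly $X_i$. By the previous paragraph, every edge joins some $V_i$ to $V_{i+1}$. So $V_i$ is independent, and it contains $X_i$. Thus every vertex has exactly two neighbours on $X$. The same holds for every induced $k$-cycle.

Replacing $X_i$ by any $y\in V_i$ gives another induced cycle. Each vertex of $V_{i+1}$ has two neighbours on it, and so is adjacent to $y$. Therefore $\Gamma$ is a blow-up of $C_k$.

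A blow-up has $\prod_i n_i=\prod_i\sqrt{n_in_{i+1}}$ induced $k$-cycles and $\sum_i n_in_{i+1}$ edges. The equality condition now follows from AM–GM. ∎

## 3. Even paths: proof of Theorem 2

Let $\Gamma$ have $m$ edges and no isolated vertices. Let $v$ be a vertex of minimum degree $\delta$, so $\delta\le\sqrt{2m}$. We claim that $v$ lies in at most
$$5\delta\Big(\frac m{t-1}\Big)^{t-1}\tag{14}$$
induced copies of $P_{2t}$.

Given (14), repeatedly delete a vertex of minimum positive degree. The resulting bounds form a Riemann sum of mesh at most $\sqrt{2m}$, so
$$I(P_{2t},m)\le\frac{5m^t}{t(t-1)^{t-1}}+O_t(m^{t-1/2}).$$
This is the stated bound on $\lambda(P_{2t})$.

To prove (14), note that $v$ splits a path through it into an even arm $y_1\dots y_{2s}$ and an odd arm $x_1\dots x_{2r+1}$, both listed away from $v$, with $r+s=t-1$. Fix $s$. Choose uniformly among the $N_s$ paths of this type, assuming $N_s>0$, and write $\mathbf y,\mathbf x$ for the arms.

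Put $y_0=v$, $T_i=|T(y_0\dots y_i)|$ and $K=\sum_{i=0}^{2s}T_i$. For $s\ge1$, expose $\mathbf y$ in two ways. Exposing the edges $y_1y_2,y_3y_4,\dots$ gives
$$\mathbb H(\mathbf y)\le\mathbb E\log(T_0T_2\cdots T_{2s-2}).$$
Exposing $y_1$, then the edges $y_2y_3,y_4y_5,\dots$, and finally $y_{2s}$ gives
$$\mathbb H(\mathbf y)\le\mathbb E\log\big(\delta\,T_1T_3\cdots T_{2s-3}\deg y_{2s-1}\big).$$
Because $\delta$ is the minimum degree,
$$\delta\deg y_{2s-1}\le\sum_{w\sim y_{2s-1}}\deg w\le2K.$$

Apply AM–GM to the first bound, and separately to the average of the two bounds. This gives $\mathbb H(\mathbf y)\le\mathbb E\log\big(c_s(K/s)^s\big)$, where
$$c_s=\min\big\{1,\ \sqrt2\,s^s(2s-1)^{1/2-s}\big\}\le\min\big\{1,\ 2\sqrt{\mathrm es}\;2^{-s}\big\}.$$
Put $c_0=1$, and interpret factors with exponent $0$ as $1$.

Next expose $x_1$, and then the edges $x_2x_3,\dots,x_{2r}x_{2r+1}$. The edge $x_{2i}x_{2i+1}$ is touched by $x_{2i-1}$ and by no vertex exposed before $x_{2i-1}$. So these $r$ edges are chosen from disjoint sets of total size at most $m-K$. Hence
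$$\mathbb H(\mathbf x\mid\mathbf y)\le\mathbb E\log\Big(\delta\Big(\frac{m-K}r\Big)^r\Big).$$
Adding the two entropy bounds and using AM–GM again gives $N_s\le c_s\,\delta\,(m/(t-1))^{t-1}$.

By Cauchy–Schwarz, $\sum_{s\ge3}\sqrt s\,2^{-s}\le\frac12$. Therefore $\sum_sc_s\le3+\sqrt{\mathrm e}<5$, which proves (14).

For the last assertion, use the blow-up of a directed $(t+1)$-cycle, as in [6]. Arrange pairs $\{v^+,v^-\}$ in $t+1$ equal, cyclically ordered classes. Join $u^+$ to $v^-$ whenever $v$ lies in the class after that of $u$. Any $t$ pairs from distinct classes induce $D(P_{2t})$. Thus
$$\operatorname{ind}(D(P_{2t}))\ge\frac{t!}{(t+1)^{t-1}}\ge\frac{t!}{\mathrm e^2(t-1)^{t-1}}\ge\frac t{5\mathrm e^2}\lambda(P_{2t}).\qquad∎$$

## 4. Acyclic hosts are not optimal: proof of Theorem 3

We use the following result of [1, Proposition 4.8].

> **Topological sorting.** In an acyclic local digraph, one can order the pairs and mark one vertex in each pair so that every edge contains the marked vertex of the earlier of its two pairs.

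Call a symmetric measurable function $W:[-1,1]^2\to\{0,1\}$ *one-sided* if it vanishes whenever $x+y\le0$. Its *sample* $D(t,W)$ is the following random local digraph. Choose $x_1,\dots,x_t$ independently and uniformly from $[-1,1]$. Take the pairs $\{(i,+),(i,-)\}$. For $i\ne j$, join $(i,\alpha)$ to $(j,\beta)$ when $W(\alpha x_i,\beta x_j)=1$.

Given a sorted acyclic host of order $n$, represent the marked vertex of its $i$th pair by the interval $(\frac{n-i}n,\frac{n-i+1}n]$. Represent the other vertex by the negative of that interval. Adjacency then defines a one-sided $W$. Letting $n\to\infty$, we get for every $D$ of order $t$
$$\operatorname{aind}(D)\le\sup_{W\text{ one-sided}}\mathbb P(D(t,W)\cong D).\tag{15}$$

Let $R(t,p)$ be the local digraph on the same pairs in which each possible edge appears independently with probability $p$. Let $G$ be a forest with a perfect matching of size $t$. For fixed $p$ and $n\to\infty$, the random graph $G(n,p)$ has with high probability $(1+o(1))pn^2/2$ edges and
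$$(1+o(1))\frac{n^{2t}p^t}{2^tt!}\,\mathbb P(R(t,p)\cong D(G))$$
induced copies of $G$. Hence
$$\lambda(G)\ge\mathbb P(R(t,p)\cong D(G)).\tag{16}$$

Let $s$ be large and put $p=s^{-1.01}$. Call an ordinary graph on $s$ vertices *typical* if:

- it has maximum degree at most $200$ and contains no $C_4$;
- its number of edges is within $s^{0.6}$ of $\binom s2p$;
- its number of two-edge paths is within $s^{0.6}$ of $s\binom{s-1}2p^2$.

In $G(s,p)$, both counts have variance $O(s)$. Union bounds and Chebyshev's inequality show that $G(s,p)$ is typical with probability $1-O(s^{-0.04})$.

Let $G(s,W)$ be the graph induced by the vertices $(i,+)$ in $D(s,W)$.

**Lemma 11.** For large $s$ and every one-sided $W$, the graph $G(s,W)$ is typical with probability at most $0.9$.

*Proof.* All measures on $[-1,1]$ are normalized. Let $d(x)=\mathbb E_yW(x,y)$ and $B=\{x:d(x)>1000/s\}$.

Suppose $B$ has measure at least $1/(2s)$. With probability at least $1-\mathrm e^{-1/4}>0.22$, one of the first $\lceil s/2\rceil$ points lies in $B$. By Chebyshev's inequality, such a point has more than $200$ neighbours among the remaining points with probability at least $0.99$. The lemma follows in this case.

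Otherwise, set $W$ to zero on all pairs meeting $B$. This changes $G(s,W)$ with probability at most $1/2$. So we may assume that $d\le1000/s$ everywhere, and it suffices to show that the probability of being typical is now at most $0.1$. Suppose it is larger.

Let $Y$ count the copies of an edge, of a two-edge path, or of $C_4$. Then $\mathbb EY=O(s)$ and $\operatorname{Var}Y=O(\mathbb EY)$. Indeed, vertex-disjoint copies are independent. Given the points of one copy, the expected number of copies meeting it is $O(1)$, since each new vertex attached to an earlier one contributes a factor of at most $1000$.

By Chebyshev's inequality, the expected numbers of edges and two-edge paths are within $2s^{0.6}$ of their target values. Thus $\mathbb Ed=p(1+O(s^{-0.38}))$ and $\mathbb Ed^2=p^2(1+O(s^{-0.38}))$. It follows that $\mathbb E|d-p|=O(ps^{-0.19})$. Since $\mathbb Ex=0$,
$$\mathbb E[(x+y)W(x,y)]=2\,\mathbb E[x(d(x)-p)]=O(ps^{-0.19}).$$

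Put $L=\lfloor s^{0.1}\rfloor$. As $W$ is one-sided, Markov's inequality shows that $W$ has integral at least $p/2$ over the strip $0<x+y\le1/L$. Cut $[-1,1]$ into $2L$ equal intervals. Up to a null set, the strip is covered by at most $4L$ of the resulting squares. Let $w_i$ be the integrals of $W$ over these squares.

Apply Cauchy–Schwarz twice in each square, and then use convexity. The homomorphism density of $C_4$ in $W$ is at least
$$\sum_i(2L)^4w_i^4\ge\frac{(2L)^4(p/2)^4}{(4L)^3}=\frac{Lp^4}{64}.$$
So the expected number of copies of $C_4$ is $\Omega(s^{0.06})$. By the variance bound, a $C_4$ appears with probability $1-o(1)$. This is a contradiction. ∎

**Proof of Theorem 3.** Put $b=\lceil s^{0.005}\rceil$ and $t=bs$, so that $tp=O(s^{-0.005})$. Split $[t]$ into $b$ blocks of size $s$. Call a local digraph on these $t$ pairs *block-typical* if the $+$ vertices in each block induce a typical graph.

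The local digraph $R(t,p)$ is block-typical with probability $1-o(1)$. The blocks of $D(t,W)$ are independent. So by Lemma 11, $D(t,W)$ is block-typical with probability at most $0.9^b$ for every one-sided $W$.

Contract the pairs of $R(t,p)$. The expected number of cycles, including $2$-cycles, is at most $\sum_{r\ge2}(4tp)^r=o(1)$. The expected number of trees on $203$ vertices is $O(t(tp)^{202})=o(1)$. So with probability $1-o(1)$, we have $R(t,p)\cong D(G)$ for a forest $G$ with a perfect matching whose components have at most $404$ vertices. There are only $t^{O(1)}$ such forests up to isomorphism.

For such a forest, let $q_G$ be the proportion of the labelled versions of $D(G)$ that are block-typical. Both random models are invariant under permuting the pairs and swapping within pairs. So in either model, $q_G$ is the conditional probability of being block-typical given the isomorphism type $D(G)$.

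By pigeonhole and (16), some $G$ satisfies $q_G\lambda(G)\ge t^{-O(1)}$. By (15), the same $G$ satisfies $q_G\operatorname{aind}(D(G))\le0.9^b$. Hence
$$\lambda(G)\ge t^{-O(1)}\,0.9^{-b}\operatorname{aind}(D(G)).$$
Since $b\ge t^{1/201}$, the theorem follows for all large $s$. ∎

## 5. The path $P_6$: proof of Proposition 4

We use the construction from [1, Theorem 4.13] with different proportions. Let $A=\operatorname{aind}(D(P_6))$ and fix $y\in(0,1)$. Take ordered pairs $v_1,\dots,v_n$, where $v_i=\{v_i^+,v_i^-\}$. Ignoring rounding, colour the first $(1-y)n$ pairs alternately $1$ and $2$. Split the rest into two equal sets $U_1,U_2$, of colours $1$ and $2$.

For $i<j$ of different colours, add the edge $v_i^+v_j^+$ if both pairs lie in $U_1\cup U_2$, and the edge $v_i^+v_j^-$ otherwise. Inside each of $U_1$ and $U_2$, place an optimal acyclic host, sorted in the given order with the $+$ vertices marked. Every edge contains the $+$ vertex of its earlier pair. An alternating closed walk could not pass through its earliest pair, so the result is acyclic.

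A pair $v$ is the middle of an induced $D(P_6)$ for each choice of one neighbour of $v^-$ and one neighbour of $v^+$, both of the other colour. If $v$ is at position $xn$ with $x<1-y$, there are $(x(1-x)/4+o(1))n^2$ choices. If $v\in U_1\cup U_2$, there are $(y(1-y)/4+o(1))n^2$ choices. Adding the copies inside $U_1$ and $U_2$ gives
$$A\ge\frac32\Big(\int_0^{1-y}x(1-x)\,dx+y^2(1-y)\Big)+\frac{y^3}4A,$$
that is,
$$A\ge\frac{1+3y^2-4y^3}{4-y^3}.$$
The choice $y=1/2$ in [1] gives $10/31$. The choice $y=6/11$ gives $1655/5108>10/31$. By (1), $\operatorname{eind}(P_6)=\lambda(P_6)/24\ge A/24$. ∎
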